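\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\FL}{FL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{A range theorem for the Radon transform of $\cD$-modules and Riemann's problem for linear sections}
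\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that local monodromy in codimension one and two decides whether an irreducible local system on an open subset of a Grassmannian is a $d$-plane Radon transform. This solves Riemann's problem for the Aomoto--Gelfand systems with generic exponents in every dimension, and it gives a converse to Picard--Lefschetz theory for linear sections.
\end{abstract}

\section*{Introduction}

The range problem for the Radon transform begins with John \cite{John}. Let $\G$ be the Grassmannian of $d$-planes in $\PP^n$. If $1\le d\le n-2$, the integrals of a function over these planes satisfy a system of second order equations, whose characteristic variety is the set $\Sigma\subset T^*\G$ of covectors of rank at most one. Brylinski \cite{Br} defined the transform for $\cD$-modules, where it computes Gauss--Manin systems of linear sections. Its range was described by D'Agnolo and Schapira \cite{DS}: up to flat connections, it consists of the modules with regular singularities along $\Sigma$ (see also \cite{Gon}). The relation with the Fourier--Laplace transform was established in \cite{Br,DE} for hyperplanes and by Reichelt \cite{Rei} for all $d$, with a view to the universal family of hyperplane arrangements. Recent developments in the hyperplane case include \cite{Dirks,Wen}.

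A second classical problem asks whether a Gauss--Manin system can be recognized from its local monodromy. Riemann did this for the hypergeometric function of Gauss. Picard \cite{Pic} and Terada \cite{Ter} extended his result to configurations of points on a line, and Appell's systems are treated in \cite{HK}. To apply the known range theorem to this problem, one has to know the whole characteristic variety of the minimal extension of a local system. This requires local information on strata of every codimension. For arrangements, the natural strata are the realization spaces of matroids.

We show that codimension two is enough. \emph{A nontrivial irreducible local system on an open subset of $\G$ is a Radon transform as soon as the characteristic variety of its minimal extension lies in $\Sigma$ away from a subset of codimension three} (Theorem \ref{thm:main}). There is no restriction on the rank or on the singularities of the branch divisor. The hypothesis is an explicit condition on local monodromy groups. Along ordinary nodes and cusps, it reduces to the relations
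\[
(1-\sigma)(1-\sigma')=0\qquad\text{and}\qquad 1-\sigma-\sigma'+\sigma\sigma'+\sigma'\sigma-\sigma\sigma'\sigma=0
\]
satisfied by Picard--Lefschetz transformations. The same condition characterizes the irreducible monodromy representations of solutions of John's equations. The result is global: its local analogue is false (Remark \ref{rem:sharp}).

We give two applications. Theorem \ref{thm:arr} concerns the Gauss--Manin system of $n+1$ hyperplanes in $\PP^d$ with generic exponents. It shows that exactly $\gcd(d+1,n+1)$ irreducible local systems have the same rank and the same local monodromy along divisors, and that all of them are hypergeometric. We know of no earlier solution of this problem for general $d$ and $n$. Theorem \ref{thm:PL} characterizes the twisted vanishing cohomology of linear sections of a smooth variety by local monodromy alone. Reducible local systems and irregular singularities are not treated.

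The paper is organized as follows. Section 1 recalls the two transforms and computes characteristic varieties in codimension two. In Section 2 we integrate the given local system over pencils of $d$-planes. The result is a relative hyperplane Radon transform in two different ways. This is the mechanism behind Vogan's generalized $\tau$-invariant \cite{Vog}. The local hypothesis separates the singularities of this integral into two independent families (Lemma \ref{lem:sep}), and Zariski's theorem on plane sections then forces one of its constituents to descend (Proposition \ref{prop:desc}). This bounds the whole characteristic variety, and Reichelt's comparison theorem finishes the proof.

\section{Preliminaries}

We first fix conventions for $\cD$-modules and introduce the defect of a local system (Definition \ref{def:defect}). We then recall the Radon transform and its comparison with the Fourier--Laplace transform.

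\subsection{$\cD$-modules}

Varieties are complex algebraic, and modules are regular holonomic $\cD$-modules on smooth varieties. We identify them with perverse sheaves by the de Rham functor and ignore shifts. A \emph{constituent} of a complex is a composition factor of one of its cohomology modules. A complex is \emph{smooth} on an open set if it has locally constant cohomology sheaves there. The minimal extension of a local system $\rho$ is denoted by $M_\rho$. We use the following facts.

\begin{enumerate}
\item[(F1)] Inverse image by a smooth surjection with connected fibers is exact and fully faithful, preserves simple modules and commutes with minimal extension \cite[4.2.5, 4.2.6]{BBD}. We say that a simple module \emph{descends} if it is such an inverse image.
\item[(F2)] The characteristic variety $\ch$ of a complex is the union of those of its constituents. It is conic and Lagrangian, and the complex is smooth where $\ch$ lies in the zero section. It is compatible with smooth inverse images, and for proper $f$ one has \cite[5.4.4, 5.4.5]{KS}
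\[
\ch(f_+M)\subset\{(f(x),\xi)\mid (x,f^*\xi)\in\ch M\}.
\]
\item[(F3)] Let $a$ be a regular function and $j$ the inclusion of $\{a\ne0\}$. Then $\ch(j_+M)$ lies in the closure of $\{(x,\xi+s\,da)\mid(x,\xi)\in\ch M,\ s\in\C\}$ \cite[Theorem 3.2]{Gin}.
\item[(F4)] Endomorphisms of a holonomic microdifferential module extend uniquely across subsets of codimension at least two in its support \cite[Theorem 1.2.2]{KK}. Applied to idempotents, this shows that the characteristic variety of a simple module on $\PP^n$ is connected in codimension one.
\item[(F5)] Let $X\subset\PP^3$ be a surface. For a general plane $H$, the map $\pi_1(H\setminus X)\to\pi_1(\PP^3\setminus X)$ is bijective. For a general line, the corresponding map is surjective \cite{HL}.
\end{enumerate}

Let $\rho$ be a local system with fiber $F$ on the complement of a divisor $\Delta$, and let $S$ be an irreducible subvariety of codimension two. A small transversal ball at a general point of $S$ meets $\Delta$ in a plane curve germ. Let $e_1,\dots,e_b$ be the multiplicities of its branches, $\Gamma_S$ the fundamental group of its complement, and $\sigma_1,\dots,\sigma_b\in\Gamma_S$ meridians of the branches.

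\begin{defn}\label{def:defect}
Let $Z_S$ be the space of $1$-cocycles $c:\Gamma_S\to F$ with $c(\sigma_i)\in(\sigma_i-1)F$ for all $i$. The \emph{defect} of $\rho$ along $S$ is
\[
\delta_S(\rho)=\sum_i e_i\rk(\sigma_i-1)-\dim Z_S .
\]
\end{defn}

\begin{lem}\label{lem:defect}
In the characteristic cycle of $M_\rho$, the conormal variety of a component of $\Delta$ with meridian $\sigma$ has multiplicity $\rk(\sigma-1)$, and that of $S$ has multiplicity $\delta_S(\rho)$. If the germ is an ordinary node, resp.\ an ordinary cusp, and $\sigma,\sigma'$ are the standard generators of $\Gamma_S$, then $\delta_S(\rho)$ is the rank of
\[
(1-\sigma)(1-\sigma'),\qquad\text{resp.}\qquad 1-\sigma-\sigma'+\sigma\sigma'+\sigma'\sigma-\sigma\sigma'\sigma .
\]
\end{lem}

\begin{proof}
We use Kashiwara's local index formula. At a general point of $\Delta$ the stalk of $M_\rho$ is $F^\sigma$, which gives the first claim. At a general point of $S$ the stalk has two cohomology groups. They are $F^{\Gamma_S}$ and the quotient of $Z_S$ by the coboundaries, so the Euler characteristic is $\dim F-\dim Z_S$. The Euler obstruction of a curve is its multiplicity. Hence the same number equals $\dim F-\sum e_i\rk(\sigma_i-1)+m$, where $m$ is the multiplicity we want.

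For a node or a cusp, $Z_S$ is the kernel of the linear map on $(\sigma-1)F\oplus(\sigma'-1)F$ given by the defining relation of $\Gamma_S$. This map sends $(u,u')$ to
\[
(1-\sigma')u-(1-\sigma)u',\qquad\text{resp.}\qquad (1-\sigma'+\sigma\sigma')u-(1-\sigma+\sigma'\sigma)u'.
\]
Each of the two summands maps onto the image of the stated operator.
\end{proof}

\subsection{Radon transform}

Let $V$ be a vector space of dimension $n+1$ with dual $\hat V$. Put $\PP=\PP(V)$, and let $\G$ be the Grassmannian of subspaces $W\subset V$ of dimension $d+1$. We put $k=n-d$ and always assume
\[
1\le d\le n-2 .
\]
The Radon transform $\cR_\delta$ is the inverse image from $\PP$ to $\{(x,W)\mid x\subset W\}$, followed by the direct image to $\G$.

We identify the cotangent space of a partial flag variety at $0=V_0\subset V_1\subset\dots\subset V_r=V$ with
\[
\{\xi\in\operatorname{End}V\mid \xi V_i\subset V_{i-1}\text{ for all }i\}.
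\]
Pull-back of covectors along a map that forgets members of the flag is then an inclusion. In particular $T^*_W\G=\operatorname{Hom}(V/W,W)$. Put
\[
\Sigma=\{(W,\xi)\in T^*\G\mid \rk\xi\le1\}.
\]
We call a subvariety of $\G$ \emph{coisotropic} if its conormal variety lies in $\Sigma$. The irreducible coisotropic hypersurfaces are the Chow forms and higher associated hypersurfaces of subvarieties of $\PP$ \cite[Chapter 4, \S3]{GKZ}.

\subsection{Fourier--Laplace transform}

The Fourier--Laplace transform $\FL$ is an exact equivalence between monodromic modules on $V^k$ and on $\hat V^k$. It preserves regularity. It also preserves characteristic varieties, when both cotangent bundles are identified with $V^k\times\hat V^k$ \cite[\S7]{Br}.

Let $\mathrm{St}\subset\hat V^k$ be the set of linearly independent tuples $(\lambda^1,\dots,\lambda^k)$, and let $\hat\pi:\mathrm{St}\to\G$ send a tuple to its common kernel. A covector $\xi=\sum\lambda^i\otimes v_i$ on $\G$ pulls back to $(v_1,\dots,v_k)$, which has the same rank. Let $\V^\circ\subset V^k$ be the set of tuples of rank one, with inclusion $j^\circ$ and projection $\pi^\circ:\V^\circ\to\PP$.

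\begin{thm}[{\cite[Theorem 2.7]{Rei}}]\label{thm:Rei}
For a complex $Q$ on $\PP$, the restriction of $\FL(j^\circ_\dag\pi^{\circ+}Q)$ to $\mathrm{St}$ is $\hat\pi^+\cR_{1/t}(Q)$. Here $\cR_{1/t}$ is the transform defined by the complement of the incidence variety. It differs from $\cR_\delta$ by a complex with constant cohomology.
\end{thm}

For simple $Q$, let $N_Q$ be the minimal extension of $\pi^{\circ+}Q$ to $V^k$. For any complex $Q$, the constituents of $j^\circ_\dag\pi^{\circ+}Q$ not supported at the origin are the $N_{Q'}$, where $Q'$ runs through the constituents of $Q$. So we can define, for simple $Q$, a module $R(Q)$ on $\G$ by
\[
\hat\pi^+R(Q)=\FL(N_Q)|_{\mathrm{St}} .
\]
It is zero or simple, and if it is nonzero it determines $Q$. The nonconstant constituents of $\cR_\delta(Q)$ are the nonzero $R(Q')$. Thus $R(Q)$ is the variable part of the Gauss--Manin system of $d$-plane sections with coefficients in $Q$.

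A covector $(\lambda^i)$ at a point $(t_iv)\in\V^\circ$ lies in $\ch N_Q$ if and only if all $\lambda^i(v)$ vanish and $\sum t_i\lambda^i$ lies in $\ch Q$ at $[v]$. Hence $\ch R(Q)\subset\Sigma$, and for $\xi$ of rank one
\begin{equation}\label{eq:char}
(W,\xi)\in\ch R(Q)\iff(\im\xi,\xi)\in\ch Q .
\end{equation}

\section{The range theorem}

We first recall the hyperplane case, in which there is no range condition. We then state the results and prove the range theorem. The last two subsections contain the applications.

\subsection{The case of hyperplanes}

Consider two dual projective bundles over a smooth variety $T$, with fibers of dimension at least two. Write $\Rad$ for the transform, in either direction, defined by their incidence variety. It commutes with base change in $T$ and with tensor products by local systems on $T$. The following is the relative form of Brylinski's inversion theorem; see \cite[\S5]{Br} and \cite[Chapter IV]{KW}.

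\begin{thm}\label{thm:Br}
There is a bijection $M\mapsto M^\natural$, with $M^{\natural\natural}=M$, between the simple modules on the two bundles that do not descend to $T$. For any complex $K$, the constituents of $\Rad K$ that do not descend to $T$ are the $M^\natural$, where $M$ runs through the constituents of $K$ that do not descend to $T$.
\end{thm}

\subsection{Statement of results}

Let $\lambda^i_a$ be the matrix coordinates on $\hat V^k$. John's operators are
\[
\frac{\partial^2}{\partial\lambda^i_a\,\partial\lambda^j_b}-\frac{\partial^2}{\partial\lambda^i_b\,\partial\lambda^j_a}.
\]
A function of \emph{Nilsson class} is a multivalued holomorphic function on a dense Zariski open set that has moderate growth and whose branches span a finite-dimensional space.

\begin{thm}\label{thm:main}
Let $\rho$ be a nontrivial irreducible local system on the complement of a divisor in $\G$. The following are equivalent.
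\begin{enumerate}
\item[(a)] Every irreducible divisor around which $\rho$ has nontrivial monodromy is coisotropic, and $\delta_S(\rho)=0$ for every irreducible $S$ of codimension two that is not coisotropic.
\item[(b)] $\ch M_\rho\subset\Sigma$.
\item[(c)] $M_\rho\simeq R(Q)$ for a simple module $Q$ on $\PP$, which is then unique.
\item[(d)] There is a function of Nilsson class on $\hat V^k$, annihilated by John's operators, whose monodromy is $\hat\pi^{-1}\rho$.
\end{enumerate}
\end{thm}

The new implication is (a)$\Rightarrow$(b). The equivalence of the other three conditions is a version of the range theorem of \cite{DS}, and we include a short proof.

Now let $V=\C^{n+1}$, with coordinates indexed by $0,\dots,n$, and let $\mathbb T\subset\PP$ be the coordinate torus. For $|I|=d+1$, let $\Delta_I\subset\G$ be the zero set of the Pl\"ucker coordinate $p_I$, and let $\sigma_I$ be a meridian. The complement $\G^\circ$ of these divisors parametrizes arrangements of $n+1$ hyperplanes in general position in $\PP(W)\simeq\PP^d$.

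For $t\in(\C^*)^{n+1}$ with $t_0\cdots t_n=1$, let $\cL_t$ be the rank one local system on $\mathbb T$ with monodromies $t_i$. The Aomoto--Gelfand local system $\cH(t)$ on $\G^\circ$ has fibers $H^d_c(\PP(W)\cap\mathbb T,\cL_t)$. Put $t_I=\prod_{i\in I}t_i$. We call $t$ \emph{generic} if every multiplicative relation among the $t_i$ is a power of $t_0\cdots t_n=1$.

\begin{thm}\label{thm:arr}
\begin{enumerate}
\item Let $\rho$ be a nontrivial irreducible local system on $\G^\circ$. Then $M_\rho\simeq R(Q)$, with $Q$ the minimal extension of a rank one local system on a torus orbit in $\PP$, if and only if
\begin{equation}\label{eq:orth}
(\sigma_I-1)(\sigma_J-1)=0\qquad\text{whenever }|I\setminus J|\ge2 .
\end{equation}
Here the meridians are taken at a general point of $\Delta_I\cap\Delta_J$.
\item Let $n\ge4$ and let $t$ be generic. Up to isomorphism, there are exactly $\gcd(d+1,n+1)$ irreducible local systems of rank $\binom{n-1}{d}$ on $\G^\circ$ for which every $\sigma_I$ is conjugate to $\operatorname{diag}(t_I,1,\dots,1)$. They are the $\cH(\zeta t)$ with $\zeta^{d+1}=\zeta^{n+1}=1$.
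\end{enumerate}
\end{thm}

The case $n=3$, left out in the second part, is Riemann's.

\begin{thm}\label{thm:PL}
Let $X\subset\PP$ be smooth, connected and of codimension at least two, and let $2\le k\le\dim X$. Assume that the embedding is a Veronese re-embedding of degree at least two, or that $X$ is nondegenerate and $k\ge\codim X$. Let $\rho$ be a nontrivial irreducible local system on the set of $d$-planes transversal to $X$.

Then $\delta_S(\rho)=0$ for all $S$ of codimension two if and only if $\rho$ is the nonconstant constituent of $W\mapsto H^{\dim X-k}(X\cap\PP(W),\cL)$ for an irreducible local system $\cL$ on $X$. This $\cL$ is unique.
\end{thm}

\begin{rem}\label{rem:sharp}\upshape
The condition in codimension two cannot be dropped. For $\alpha\notin\mathbb Z$ and $|I\setminus J|\ge2$, the local system $(p_I/p_J)^\alpha$ has coisotropic branch divisor and violates \eqref{eq:orth}.

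The implication (a)$\Rightarrow$(b) fails locally. On the chart of $2\times2$ matrices, $\det^\alpha$ satisfies (a), but the characteristic variety of its minimal extension contains the whole cotangent space at the origin.

For an example of the theorem, take the lines tangent to a smooth cubic surface $\{f=0\}\subset\PP^3$. They form a hypersurface $\{g=0\}$ of degree six, whose only singularities in codimension two are cusps. For $\sigma=\sigma'=q$ the cusp operator is $(1-q)(1-q+q^2)$, so $g^{\pm1/6}$ must be a Radon transform. Indeed it is a period of $f^{\pm1/3}$ on a line, up to a rational factor.
\end{rem}

\subsection{Proof of the range theorem}

Assume (a) and put $M=M_\rho$. By Lemma \ref{lem:defect}, all covectors of rank at least two in $\ch M$ lie over a closed subset $Z\subset\G$ of codimension at least three.

Let $\F$ be the variety of flags
\[
A\subset L\subset W\subset H\subset B\qquad\text{of dimensions}\qquad d-1,\ d,\ d+1,\ d+2,\ d+3 .
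\]
For fixed $(A,B)$ we regard $L$, $W$ and $H$ as a point, a line and a plane in $\PP(B/A)\simeq\PP^3$. We write $\F_L$, $\F_{LH}$, and so on, for the varieties of flags that consist of $A$, $B$ and the indicated subspaces. There are two pairs of dual $\PP^2$-bundles,
\[
\F_{WH}\longrightarrow\F_H\longleftarrow\F_{LH}\qquad\text{and}\qquad\F_{LW}\longrightarrow\F_L\longleftarrow\F_{LH},
\]
and $\F$ is the incidence variety of both.

Let $M_{WH}$ and $M_{LW}$ be the inverse images of $M$ on $\F_{WH}$ and $\F_{LW}$. They are simple by (F1). Since $\G$ is simply connected, $\rho$ has nontrivial monodromy around some divisor, and a general line of $\G$ meets this divisor transversally. Hence $M_{WH}$ does not descend to $\F_H$, and $M_{LW}$ does not descend to $\F_L$.

Let $K$ be the direct image on $\F_{LH}$ of the inverse image of $M$ on $\F$. Then
\begin{equation}\label{eq:two}
K=\Rad_{/\F_H}(M_{WH})=\Rad_{/\F_L}(M_{LW}).
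\end{equation}

\begin{lem}\label{lem:sep}
There are divisors $\mathcal X\subset\F_L$ and $\mathcal Y\subset\F_H$ such that $K$ is smooth on the complement $\mathcal U\subset\F_{LH}$ of their preimages.
\end{lem}

\begin{proof}
Let $\xi\ne0$ lie in $\ch K$ at the flag $(A,L,H,B)$. Then $\xi H\subset L$, and by (F2) there is a subspace $W$ between $L$ and $H$ with $(W,\xi)\in\ch M$.

Suppose that $\rk\xi\ge2$. Then $W\in Z$. The preimage of $Z$ in $\F_{WH}$ has codimension at least three, and the fibers of $\F_{WH}\to\F_H$ have dimension two. So $(A,H,B)$ lies in a fixed proper closed subset of $\F_H$.

Suppose that $\rk\xi=1$. Then either $\xi H=0$, or $\xi V=\xi H\subset L$. In the first case $\xi$ is a covector on $\F_H$, and in the second it is a covector on $\F_L$.

Consider the set of all pairs in $T^*\F$, consisting of a flag and a covector $\xi\neq0$, with $(W,\xi)\in\ch M$ and $\xi V\subset L$. It lies in a conic Lagrangian variety, so the Liouville form vanishes on it. If one of its components dominated $\F_L$, the projection to $\F_L$ would be submersive at a general point. Since $\xi$ is a covector on $\F_L$, the vanishing of the Liouville form would then give $\xi=0$. Hence this set lies over a proper closed subset of $\F_L$. The same argument applies to the condition $\xi H=0$ and the variety $\F_H$.
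\end{proof}

\begin{prop}\label{prop:desc}
The module $P=(M_{WH})^\natural$ on $\F_{LH}$ descends to $\F_L$.
\end{prop}

\begin{proof}
Suppose that it does not. By \eqref{eq:two} and Theorem \ref{thm:Br}, the only constituent of $K$ that does not descend to $\F_L$ is $(M_{LW})^\natural$. Hence
\[
P=(M_{WH})^\natural=(M_{LW})^\natural .
\]
Both $M_{WH}$ and $M_{LW}$ have full support and are recovered from $P$ by relative transforms. So the support of $P$ dominates both $\F_H$ and $\F_L$. It is irreducible, and therefore meets $\mathcal U$. By Lemma \ref{lem:sep}, $P$ is the minimal extension of an irreducible local system $\cF$ on $\mathcal U$.

The local system $\cF$ has no nonzero invariants on a general fiber of $\mathcal U\to\F_H$. Indeed, over a dense open subset of $\F_H$ these invariants form a local subsystem. If it were nonzero it would be all of $\cF$, and $P$ would descend to $\F_H$ by (F1). For the same reason, $\cF$ has no nonzero invariants on a general fiber of $\mathcal U\to\F_L$.

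Fix a general pair $s=(A,B)$. Let $\G_s\subset\G$ be the variety of lines in $\PP(B/A)=\PP^3$. The inverse image of $\rho$ on $\F_W$ is irreducible, and $\G_s$ is a general fiber of the map from $\F_W$ to the variety of pairs $(A,B)$. By Clifford's theorem, the restriction of $\rho$ to $\G_s$ is semisimple. Minimal extension commutes with restriction to a general fiber, so
\begin{equation}\label{eq:full}
\text{every constituent of $M|_{\G_s}$ has full support.}
\end{equation}

Let $X\subset\PP^3$ be the fiber of $\mathcal X$ over $s$. Let $\Omega$ be the complement of a sufficiently large surface in the dual $\PP^3$, and put
\[
\mathcal U_s=\{(L,H)\mid H\in\Omega,\ L\in H\setminus X\}\subset\mathcal U .
\]
We may assume that $\mathcal U_s\to\Omega$ is a topological fibration and that (F5) holds for its fibers. The sequence $\pi_1(H\setminus X)\to\pi_1(\mathcal U_s)\to\pi_1(\Omega)\to1$ is exact, and its first term maps isomorphically to $\pi_1(\PP^3\setminus X)$. Therefore
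\[
\pi_1(\mathcal U_s)\simeq\pi_1(\PP^3\setminus X)\times\pi_1(\Omega).
\]
Choose an irreducible local subsystem of $\cF|_{\mathcal U_s}$. It has the form $\cL\boxtimes\cM$, with $\cL$ irreducible on $\PP^3\setminus X$ and $\cM$ irreducible on $\Omega$. Since $\cF$ has no invariants on either kind of fiber, both $\cL$ and $\cM$ are nontrivial.

We now apply Theorem \ref{thm:Br} over the base $\Omega$. Let $P'$ be the tensor product of the inverse images of $M_{\cL}$ and $\cM$ on $\{(L,H)\mid L\in H\in\Omega\}$. It is the minimal extension of $\cL\boxtimes\cM$. So it is a constituent of the restriction of $P$, and it does not descend to $\Omega$.

All constituents of $\Rad_{/\F_H}(P)$ other than $M_{WH}$ descend to $\F_H$. By base change, $P'^{\natural}$ is therefore a constituent of the restriction of $M_{WH}$. By (F1) and \eqref{eq:full}, it is the inverse image of a simple module $M'$ on $\G_s$ with full support.

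On the other hand, base change and the projection formula show that $\Rad P'$ is the tensor product of the inverse images of $\cM$ and of the complex $\cR_\delta(M_{\cL})$ on $\G_s$. Fix a general $W\in\G_s$ and restrict to a dense open subset of the pencil $\{H\mid H\supset W\}$. There the inverse image of $M'$ is a nonzero trivial local system. It is a subquotient of a cohomology sheaf of $\Rad P'$, which there is a direct sum of copies of $\cM$. But the pencil is a general line in the dual $\PP^3$. By (F5), the restriction of $\cM$ to it is irreducible and nontrivial. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a)$\Rightarrow$(b). Let $(W,\xi)\in\ch M$, and choose any $A\subset W\subset H\subset B$. Then $\xi$ lies in $\ch M_{WH}$ at this flag. The module $M_{WH}$ is a constituent of $\Rad_{/\F_H}(P)$, and $P$ descends to $\F_L$. By (F2), there is an $L$ between $A$ and $W$ such that $\xi$ is a covector on $\F_L$ at $(A,L,B)$. In particular $\xi B\subset L$, so the map $B/W\to W/A$ induced by $\xi$ is not surjective. If $\xi$ had rank at least two, this map would be bijective for suitable $A$ and $B$. Hence $\rk\xi\le1$.

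(b)$\Rightarrow$(a) is Lemma \ref{lem:defect}, and (c)$\Rightarrow$(b) was noted before \eqref{eq:char}.

(b)$\Rightarrow$(c). Let $\widetilde M$ be the minimal extension of $\hat\pi^+M$ to $\hat V^k$. It is simple, monodromic and $SL_k$-equivariant. For $\mu,\mu'\in\hat V$ consider the quadric
\[
q(v_1,\dots,v_k)=\mu(v_i)\mu'(v_j)-\mu(v_j)\mu'(v_i).
\]
By (b), it vanishes on $\ch\widetilde M$ over $\mathrm{St}$.

Since $k\le n-1$, there are independent vectors $u_1,\dots,u_k\in\ker\mu\cap\ker\mu'$. Put $a=\det(\lambda^i(u_j))$. Then $\{a\ne0\}\subset\mathrm{St}$, and all components of $da\in V^k$ are killed by $\mu$ and $\mu'$. So $q(v+s\,da)=q(v)$. The module $\widetilde M$ embeds in its localization along $a$, and (F3) shows that $q$ vanishes on all of $\ch\widetilde M$.

Hence $N=\FL^{-1}(\widetilde M)$ is supported on $\V^\circ\cup\{0\}$. It is not supported at the origin, because $\rho$ is nontrivial. The group $SL_k$ acts transitively on the fibers $\C^k\setminus\{0\}$ of $\pi^\circ$, with connected stabilizers. Therefore the equivariant module $N$ restricts to $\pi^{\circ+}Q$ on $\V^\circ$, for a simple module $Q$ on $\PP$. Thus $N=N_Q$ and $M=R(Q)$.

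(b)$\Rightarrow$(d). Condition (b) also holds for the dual local system $\rho^\vee$, and we form $\widetilde M$ and $N$ for $\rho^\vee$. Since $N$ is supported on the zero set of the quadrics $q$, it has a nonzero global section killed by all of them. The corresponding section $u$ of $\widetilde M$ is killed by John's operators, and it generates $\widetilde M$. The images of $u$ under the local holomorphic solutions of $\widetilde M$ form a local system isomorphic to $\hat\pi^{-1}\rho$. Any nonzero one is a function as in (d).

(d)$\Rightarrow$(b). The function generates a regular holonomic module that has the minimal extension of $\hat\pi^{-1}\rho^\vee$ as a constituent. The symbols of John's operators vanish on its characteristic variety. This gives (b) for $\rho^\vee$, and hence for $\rho$.
\end{proof}

\subsection{Hyperplane arrangements}

Put $m=d+1$ and $N=n+1$. We write $W$ as the row space of an $m\times N$ matrix with columns $\ell_0,\dots,\ell_n$, so that the $p_I$ are its maximal minors. For a set $I'$ of at least $m$ indices, let $S_{I'}$ be the irreducible variety on which the columns in $I'$ have rank less than $m$.

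\begin{lem}\label{lem:strata}
\begin{enumerate}
\item Each $\Delta_I$ is coisotropic, and its singular locus has codimension four in $\G$. If $|I\setminus J|=1$, the components of $\Delta_I\cap\Delta_J$ are coisotropic.
\item Let $|I'|\in\{m,m+1\}$ and $|J\cap I'|\le m-2$. There is a point of $S_{I'}\cap\Delta_J$ at which the only vanishing minors are $p_J$ and the $p_K$ with $K\subset I'$, and at which $\sigma_J$ is central in the local fundamental group of $\G^\circ$.
\item If $|I\setminus J|\ge2$, then $\Delta_I\cap\Delta_J$ is irreducible and not coisotropic. At its general point, $\bigcup_K\Delta_K$ has an ordinary node.
\end{enumerate}
\end{lem}

\begin{proof}
1. At a general point of $\Delta_I$, the conormal vector is $\eta\otimes v$, where $v\in W$ has support $I^c$ and $\eta\in W^\perp$ has support $I$. The singular locus is given by the condition that the columns in $I$ have rank at most $m-2$.

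Let $|I\setminus J|=1$. One component of $\Delta_I\cap\Delta_J$ is $S_{I\cup J}$. Its conormal vectors at a general point share their image, the line of vectors in $W$ that vanish on $I\cup J$. On the other component the columns in $I\cap J$ are dependent. Its conormal vectors share their kernel, the hyperplane given by this dependence.

2. Choose distinct hyperplanes $E,E'\subset\C^m$. Take the columns general, subject to $\ell_i\in E$ for $i\in I'$ and $\ell_i\in E'$ for $i\in J$. At most $m-2=\dim E\cap E'$ columns are subject to both conditions. So $m$ columns are dependent only if their indices all lie in $I'$ or all lie in $J$.

The minor $p_J$ has a nonzero derivative with respect to an entry of a column outside $I'$, and the $p_K$ with $K\subset I'$ do not involve that column. Replacing this entry by $p_J$ as a coordinate, we see that the local complement is a product with a punctured disc.

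3. The matrices that satisfy the conditions above for $I'=I$ and some $E\ne E'$ form an irreducible set. The case $E=E'$ gives $S_{I\cup J}$, which has codimension at least three. So the intersection is irreducible, and part 2 gives the node. The sum of the conormal vectors of the two branches has rank two, by the description of their supports.
\end{proof}

\begin{lem}\label{lem:orth}
Let $n\ge4$, let $t$ be generic, and let $\rho$ be irreducible with the rank and the local monodromy prescribed in Theorem \ref{thm:arr}.2. Then \eqref{eq:orth} holds.
\end{lem}

\begin{proof}
The isomorphism $W\mapsto W^\perp$ replaces $m$, $I$, $t$ by $N-m$, $I^c$, $t^{-1}$. It preserves both the hypothesis and the conclusion. So we may assume $2\le m\le N/2$, and then $N-m\ge3$. We pull $\rho$ back to the space of matrices and put $w=\rk\rho=\binom{N-2}{m-1}$.

The loop that multiplies the column $\ell_a$ by $e^{i\theta}$ is central, so it acts by a scalar $\mu_a$. Its homology class is $\sum_{K\ni a}[\sigma_K]$. Taking determinants and using $\prod t_i=1$, we find
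\begin{equation}\label{eq:det}
\mu_a^{\,w}=\prod_{K\ni a}t_K=t_a^{\binom{N-1}{m-1}-\binom{N-2}{m-2}}=t_a^{\,w}.
\end{equation}

Suppose that \eqref{eq:orth} fails for $I$ and $J$. Two commuting operators of rank one with nonzero product have the same image, so $\im(\sigma_I-1)=\im(\sigma_J-1)$.

Choose $a\notin I$ such that $I'=I\cup\{a\}$ satisfies $|J\cap I'|\le m-2$. If $|I\setminus J|\ge3$, any $a\notin I$ will do. Otherwise take $a\notin I\cup J$, which is possible because $N-m\ge3$. At the point given by Lemma \ref{lem:strata}.2, the local fundamental group commutes with $\sigma_J$, and so it preserves the line $\im(\sigma_I-1)$. Passing to nearby points, and using that $S_{I'}$ is irreducible, we obtain:
\begin{equation}\label{eq:line}
\text{the local group at a general point of $S_{I'}$ preserves $\im(\sigma_I-1)$.}
\end{equation}

Now fix the columns other than $\ell_a$, general subject to $p_I=0$, and let $\ell_a$ run through a general affine line. On this line, the $m$ minors $p_K$ with $a\in K\subset I'$ vanish at a single point $z_0$, which is a general point of $S_{I'}$. Each other $p_K$ with $a\in K$ has one simple zero $z_K$. These points are distinct by Lemma \ref{lem:strata}.3.

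Remove small discs around $z_0$ and the $z_K$ from a large disc. Then perturb the fixed columns slightly, so that $p_I\ne0$. The resulting compact region lies in a punctured neighbourhood of $\Delta_I$, and $\im(\sigma_I-1)$ is a local subsystem of rank one on it. We compute its monodromy along the boundary circles.

The outer circle acts by $\mu_a$. The circle around $z_K$ is a meridian of $\Delta_K$, so it acts by $1$ or $t_K$. The circle around $z_0$ is a product, in the local group at $z_0$, of one meridian for each $K$ with $a\in K\subset I'$. By \eqref{eq:line}, each factor preserves the line, so it acts there by $1$ or $t_K$. Consequently
\[
\mu_a=\prod_{K\in\mathcal K}t_K
\]
for some family $\mathcal K$ of $m$-element sets, all of which contain $a$.

Let $r=|\mathcal K|$. By \eqref{eq:det} and the genericity of $t$, every index other than $a$ lies in exactly $r-1$ members of $\mathcal K$. Counting indices gives $mr=r+(N-1)(r-1)$, that is,
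\[
r=\frac{N-1}{N-m}.
\]
For $2\le m\le N/2$ this number lies strictly between $1$ and $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arr}]
1. By Lemmas \ref{lem:defect} and \ref{lem:strata}, condition \eqref{eq:orth} is condition (a) of Theorem \ref{thm:main}. So it is equivalent to $M_\rho\simeq R(Q)$ with $Q$ simple. The connected group $\mathbb T$ acts on $\G^\circ$, and hence preserves the isomorphism class of $\rho$. By uniqueness it also preserves that of $Q$. So the support of $Q$ is the closure of a torus orbit, and $Q$ is smooth along this orbit. An irreducible local system on a torus has rank one.

2. We use the following classical facts \cite{AK}. For any $t'$, the meridian $\sigma_I$ has no eigenvalue other than $1$ and $t'_I$ on $H^*_c(\PP(W)\cap\mathbb T,\cL_{t'})$. If no nonempty proper subproduct of the $t'_i$ equals $1$, then $\cH(t')$ is irreducible of rank $\binom{n-1}{d}$, and $\sigma_I$ acts on it as a reflection with eigenvalue $t'_I$.

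So the $\cH(\zeta t)$ have the required properties. They are pairwise non-isomorphic, by the uniqueness of $Q$.

Conversely, let $\rho$ have these properties. By Lemma \ref{lem:orth} and part 1, $M_\rho\simeq R(Q)$, where $Q$ comes from a torus orbit. Every $\sigma_I$ is nontrivial, so by \eqref{eq:char} the support of $Q$ contains $\PP(\C^{I^c})$ for every $I$. Thus the orbit is $\mathbb T$, and $Q$ is the minimal extension of some $\cL_{t'}$. It is a constituent of the extension by zero of $\cL_{t'}$, so $\rho$ is a constituent of $H^*_c(\PP(W)\cap\mathbb T,\cL_{t'})$. Since $t_I\neq 1$, we get $t'_I=t_I$ for all $I$. This means that $t'=\zeta t$ with $\zeta^{d+1}=\zeta^{n+1}=1$.
\end{proof}

\subsection{Linear sections of smooth varieties}

Let $C_X\subset\PP\times\PP(\hat V)$ be the variety of pairs $(x,h)$ such that the hyperplane $h$ is tangent to $X$ at $x$. It has dimension $n-1$.

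\begin{lem}\label{lem:div}
Under the hypotheses of Theorem \ref{thm:PL}, let $D\subset C_X$ be an irreducible divisor. Then the set of all $W\in\G$ with $x\subset W\subset h$ for some $(x,h)\in D$ has codimension at most two.
\end{lem}

\begin{proof}
The general fiber of $D$ over its image in $\PP(\hat V)$ has dimension less than $k$. If $k\ge\codim X$, this follows from Zak's theorem that a hyperplane is tangent to $X$ along a set of dimension less than $\codim X$ \cite{Zak}. For a Veronese re-embedding, hyperplane sections realize all $2$-jets. So the pairs $(x,h)$ with Hessian of corank at least two have codimension three in $C_X$, and the fiber has dimension at most one.

Hence the image of $D$ in $\PP(\hat V)$ has dimension at least $(n-2)-(k-1)=d-1$. Its image in $\PP$ has dimension at least $\dim X-1\ge k-1$. Since $D$ is irreducible of dimension $(k-1)+(d-1)$, these two inequalities imply that its bidegree of type $(k-1,d-1)$ is positive.

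So for any subspaces $A\subset H$ of dimensions $d-1$ and $d+2$, there is a pair $(x,h)\in D$ with $x\subset H$ and $A\subset h$. We can then choose $W$ with $A+x\subset W\subset H\cap h$. Thus our set meets every plane $\{W\mid A\subset W\subset H\}$. A general such plane avoids any given set of codimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PL}]
For an irreducible $Y\subsetneq\PP$, let $\Lambda_Y\subset T^*\G$ be the closure of the set of $(W,\xi)$ with $\rk\xi=1$ and $(\im\xi,\xi)\in T^*_Y\PP$. It is an irreducible conic Lagrangian variety, and it determines $Y$. The projection $\Delta$ of $\Lambda_X$ is the set of planes that are not transversal to $X$. Since $\rho$ is nontrivial, $\Delta$ is a divisor, and $\Lambda_X$ is its conormal variety.

If $\rho$ comes from a local system on $X$, then by \eqref{eq:char} the variety $\ch M_\rho$ consists of $\Lambda_X$ and the zero section. So all defects vanish.

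Conversely, assume that all defects vanish. By Theorem \ref{thm:main}, $M_\rho\simeq R(Q)$ for a unique simple $Q$, and $T^*_X\PP\subset\ch Q$ by \eqref{eq:char}.

Suppose that $\ch Q$ has other components. By (F4), one of them meets $T^*_X\PP$ in codimension one. The zero section meets $T^*_X\PP$ in codimension $\codim X\ge2$. So this component is $T^*_Y\PP$ with $Y\ne\PP$, and its projectivization contains a divisor of $C_X$. By \eqref{eq:char}, $\Lambda_Y$ is a component of $\ch M_\rho$, different from $\Lambda_X$ and from the zero section. By Lemma \ref{lem:div}, it lies over a subvariety of codimension at most two. This contradicts Lemma \ref{lem:defect}.

Hence $\ch Q=T^*_X\PP$, and $Q$ is an irreducible local system $\cL$ on $X$. The fibers of $\cR_\delta(Q)$ are the groups $H^*(X\cap\PP(W),\cL)$, and by the weak Lefschetz theorem only the middle one varies.
\end{proof}

\end{document}
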